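\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ld}{\underline{d}}

\title[Existence of hereditarily frequently hypercyclic operators]{On the existence of hereditarily frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 46A45}

\begin{document}
\begin{abstract}
We construct a nuclear Fr\'echet space with a basis which supports a chaotic and frequently hypercyclic operator but no hereditarily frequently hypercyclic operator. We show that no complex Banach space behaves in this way: every chaotic operator on such a space becomes hereditarily frequently hypercyclic after an arbitrarily small nuclear perturbation. We also exhibit a hereditarily frequently hypercyclic operator on $\ell_2$ which is chaotic and not mixing, and another one without non-zero periodic points. These results answer four questions of Bayart, Grivaux, Matheron and Menet.
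\end{abstract}
\maketitle

Let $X$ be a separable infinite-dimensional complex Fr\'echet space and $T$ a continuous linear operator on $X$. For $x\in X$, $U\subset X$ and $A\subset\N=\{0,1,2,\dots\}$, we write
\[N(x,U)=\{n\in\N:T^nx\in U\}\quad\text{and}\quad \ld(A)=\liminf_{N\to\infty}\frac{\#(A\cap[0,N))}{N}.\]
Following Bayart and Grivaux~\cite{BG}, we call $T$ frequently hypercyclic if some vector $x$ satisfies $\ld(N(x,U))>0$ for all non-empty open sets $U$. The operator $T$ is chaotic if it has a dense orbit and a dense set of periodic points. It is mixing if, for all non-empty open sets $U$ and $V$, the set $T^n(U)$ meets $V$ for all large $n$. We refer to \cite{BM,GP} for these notions.

In order to study direct sums, one needs to place the visits of an orbit inside sets given in advance. This led Bayart, Grivaux, Matheron and Menet~\cite{BGMM} to the following notion.

\begin{definition}
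The operator $T$ is \emph{hereditarily frequently hypercyclic} (in short, HFHC) if, for every sequence $(A_i)$ of sets of positive lower density and every sequence $(U_i)$ of non-empty open sets, there exists $x\in X$ such that $\ld(A_i\cap N(x,U_i))>0$ for every $i$.
\end{definition}

It is proved in \cite{BGMM} that the operators satisfying the Frequent Hypercyclicity Criterion are HFHC, as are many operators whose unimodular eigenvectors are spanning with respect to the Lebesgue measure. It is also proved there that some frequently hypercyclic operators are not HFHC.

The mere presence of an HFHC operator on a space has consequences for the other operators. Recall that $(T_1,\dots,T_N)$ is $d$-frequently hypercyclic if $T_1\oplus\dots\oplus T_N$ has a frequently hypercyclic vector of the form $(x,\dots,x)$. By the extension theorem of \cite{BGMM}, if a Banach space supports an HFHC operator, then every $d$-frequently hypercyclic tuple $(T_1,\dots,T_N)$ on this space extends to a $d$-frequently hypercyclic tuple $(T_1,\dots,T_{N+1})$. Shkarin~\cite{Shkarin} showed that some Banach spaces carry no frequently hypercyclic operator, but no further obstruction to the existence of HFHC operators was known.

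The following questions are asked in \cite[Section 9]{BGMM}, where the setting is that of Polish topological vector spaces.
\begin{enumerate}
\item Is there a space which supports a frequently hypercyclic operator but no HFHC operator (Question 9.27)?
\item Is there an HFHC operator which is not mixing (Question 9.16)?
\item Can such an operator be chaotic (Question 9.20)?
\item Is there an HFHC operator which is not chaotic?
\end{enumerate}

We will see that the four answers are positive. In Section~\ref{Sec1}, we introduce a family of chaotic and frequently hypercyclic operators on $\ell_2(\N)$ and use it to answer the last three questions. In Section~\ref{Sec2}, we answer the first one. We construct a nuclear Fr\'echet space to which one of these operators extends, but on which no operator at all is HFHC.

In Section~\ref{Sec3}, we show that this example has no analogue among Banach spaces. A complex Banach space supports an HFHC operator as soon as it supports a chaotic operator or, more generally, a hypercyclic operator whose unimodular eigenvectors span a dense subspace. The extension theorem thus holds on all these spaces. Our proof needs the eigenvectors, and we do not settle the following problem.

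\begin{problem}
Does every Banach space supporting a frequently hypercyclic operator support an HFHC operator?
\end{problem}

\section{Hereditary frequent hypercyclicity without mixing}\label{Sec1}

Frequently hypercyclic operators which are not mixing were obtained by Badea and Grivaux~\cite{BaG}, and uniformly rigid ones by Eisner and Grivaux~\cite{EG}. As in these papers and in \cite{DFGP}, we work with a Cantor set of eigenvalues. Our first lemma produces visits inside prescribed sets. It relies on Steinhaus series of eigenvectors, a tool used by Grivaux in \cite{Griv}.

\begin{lemma}\label{random}
Let $T$ be an operator on a Hilbert space $H$ and $\Omega$ a compact metric space with a probability measure $\mathbb P$ of full support. Let $E:\Omega\to H$ and $\lambda:\Omega\to\T$ be continuous maps such that $TE(\omega)=\lambda(\omega)E(\omega)$ for every $\omega$ and such that $E(\Omega)$ spans a dense subspace. Let $\mathcal A$ be a countable family of sets of positive lower density and let $(\omega_i)_{i\ge1}$ be independent points with law $\mathbb P$. Suppose that for every $A\in\mathcal A$, every $r\ge1$ and every $h\in\mathbb Z^r\setminus\{0\}$, we have almost surely
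\begin{equation}\label{weyl}
\frac1N\sum_{n\in A\cap[0,N)}\big(\lambda(\omega_1)^{h_1}\cdots\lambda(\omega_r)^{h_r}\big)^n\xrightarrow[N\to\infty]{}0.
\end{equation}
Then there exists $x\in H$ such that $\ld(A\cap N(x,U))>0$ for every $A\in\mathcal A$ and every non-empty open set $U$.
\end{lemma}

\begin{proof}
We may assume that $\|E(\omega)\|\le1$ for every $\omega$. We fix a sequence $(\omega_i)$ which satisfies all the conditions \eqref{weyl} and such that $\sum_{i:\,\omega_i\in O}1/i=\infty$ for every non-empty open set $O\subset\Omega$. The latter property holds almost surely by the law of large numbers.

Let $u_i=E(\omega_i)$, let $\nu$ be the Haar measure on $\prod_{i\ge1}\T$ and let $R$ be the rotation of this group by $(\lambda(\omega_i))_i$. The sums
\[\Phi_r(\zeta)=\sum_{i=1}^r\frac{\zeta_i}{i}u_i\]
converge almost everywhere and in $L^2(\nu;H)$ to a map $\Phi$. At each point of convergence we have $T^n\Phi(\zeta)=\Phi(R^n\zeta)$ for every $n$.

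Let $v\in H$ and $\varepsilon>0$. We claim that $\beta:=\nu(\|\Phi-v\|<\varepsilon)$ is positive. Choose $r$ such that $\sum_{i>r}i^{-2}\le\varepsilon^2/8$, and approximate $v-\sum_{i\le r}u_i/i$ by a finite sum $\sum_ka_kE(\omega'_k)$ with $a_k\neq0$. There are disjoint finite sets $I_k\subset(r,\infty)$ such that $\omega_i$ is as close as we wish to $\omega_k'$ for $i\in I_k$, and $\sum_{i\in I_k}1/i$ is as close as we wish to $|a_k|$. We thus get a finite set $I\supset\{1,\dots,r\}$ such that the open condition $\|\sum_{i\in I}\zeta_iu_i/i-v\|<\varepsilon/2$ holds for some $\zeta$, hence with positive probability. The sum over $i\notin I$ is independent of this event, and its norm is less than $\varepsilon/2$ with probability at least $1/2$. The claim follows.

By Birkhoff's theorem, the limit
\[g_r(\zeta)=\lim_{N\to\infty}\frac1N\sum_{n<N}\|(\Phi-\Phi_r)(R^n\zeta)\|^2\]
exists almost everywhere, and $\int g_r\,d\nu\le\sum_{i>r}i^{-2}$. By Fatou's lemma, we can fix a point of convergence $\zeta$ such that $\liminf_rg_r(\zeta)=0$. We let $x=\Phi(\zeta)$.

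Let $A\in\mathcal A$ and let $v$, $\varepsilon$, $\beta$ be as above. For $r$ large, the open subset of $\T^r$ on which $\|\Phi_r-v\|<2\varepsilon$ has measure at least $\beta/2$. By \eqref{weyl} and Weyl's criterion, the first $r$ coordinates of $R^n\zeta$ are equidistributed in $\T^r$ as $n$ runs through $A$. Therefore, for $r$ large,
\[\ld\big(A\cap N(x,B(v,3\varepsilon))\big)\ge\frac\beta2\,\ld(A)-\frac{g_r(\zeta)}{\varepsilon^2},\]
and the right-hand side is positive for infinitely many $r$.
\end{proof}

We now define our operators. Let $\kappa=(\kappa_j)_{j\ge1}$ be a strictly increasing sequence of integers with $\kappa_j\ge j^2$. Let $\Omega$ be the set of sequences $\omega=(\omega(j))_{j\ge1}$ of zeros and ones, endowed with the coin-tossing measure. We let $[\omega]_j=\sum_{i\le j}\omega(i)2^{i-1}$ and
\[\lambda(\omega)=\exp\Big(2\pi \mathrm{i}\sum_{j\ge1}\omega(j)2^{-\kappa_j}\Big),\qquad E(\omega)=e_0+\sum_{j:\,\omega(j)=1}\frac1j\,e_{[\omega]_j}\in\ell_2(\N).\]
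Both maps are continuous, $\lambda$ is one-to-one and $\|E(\omega)\|\le2$.

We identify each $n\in\N$ with the sequence of its binary digits. If $2^{j-1}\le n<2^j$ and $n^-=n-2^{j-1}$, then $e_n=j(E(n)-E(n^-))$. The vectors $E(n)$ thus form an algebraic basis of the finitely supported sequences, and we define $T_\kappa$ on these sequences by $T_\kappa E(n)=\lambda(n)E(n)$. We have $T_\kappa e_0=e_0$ and, for every $p\ge1$,
\begin{equation}\label{powers}
T_\kappa^pe_n=\lambda(n)^pe_n+j\big(\lambda(n)^p-\lambda(n^-)^p\big)E(n^-)\qquad(2^{j-1}\le n<2^j).
\end{equation}
If $D$ is the diagonal operator with entries $\lambda(n)$, we deduce the following bound for the Hilbert--Schmidt norm:
\begin{equation}\label{HS}
\|T_\kappa^p-D^p\|_{HS}^2\le\sum_{j\ge1}2^{j+1}j^2\,\big|\exp(2\pi \mathrm{i}p2^{-\kappa_j})-1\big|^2<\infty.
\end{equation}
Hence $T_\kappa$ extends to a bounded operator on $\ell_2(\N)$, which is a compact perturbation of $D$. By continuity, $T_\kappa E(\omega)=\lambda(\omega)E(\omega)$ for every $\omega\in\Omega$.

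\begin{prop}\label{FHC}
For every $\kappa$, the operator $T_\kappa$ is frequently hypercyclic and chaotic.
\end{prop}

\begin{proof}
Since the law of $\lambda$ has no atom, we have $\lambda(\omega_1)^{h_1}\cdots\lambda(\omega_r)^{h_r}\ne1$ almost surely if $h\neq0$. Lemma~\ref{random} thus applies with $\mathcal A=\{\N\}$. Moreover, each $\lambda(n)$ is a root of unity, so that every finitely supported sequence is periodic.
\end{proof}

If the gaps of $\kappa$ tend to infinity at a moderate speed, we get rigidity without losing hereditary frequent hypercyclicity.

\begin{theorem}\label{rigid}
Let $T=T_\kappa$ with $\kappa_j=j^2$.
\begin{enumerate}
\item The operator $T$ is HFHC and chaotic, and $\|T^{2^{k^2}}-I\|\to0$ as $k\to\infty$. In particular, $T$ is not mixing.
\item For almost every $\xi\in\T$, the operator $\xi T$ is HFHC and has no non-zero periodic point.
\end{enumerate}
\end{theorem}

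\begin{proof}
We first show that $\xi T$ is HFHC for every $\xi\in\T$. By Lemma~\ref{random}, it is enough to check \eqref{weyl} for every set $A$, with $\xi\lambda$ in place of $\lambda$. Denote by $Z_N$ the corresponding average and fix $i$ such that $h_i\ne0$.

Let $k=\lfloor\sqrt{\log_2N}\rfloor$ and $q=2^{k^2}\le N$. We condition on everything except the first $k$ digits of $\omega_i$. Then
\[Z_N=\frac1N\sum_{n<N}b_n\exp(2\pi \mathrm{i}h_inp/q),\]
where the numbers $b_n$ are fixed, $|b_n|\le1$, and $p$ is uniformly distributed on a subset of $\{0,\dots,q-1\}$ with $2^k$ elements. By orthogonality,
\begin{align*}
\sum_{p=0}^{q-1}\Big|\sum_{n<N}b_n\exp(2\pi \mathrm{i}h_inp/q)\Big|^2&\le q\,\#\{(n,n')\in[0,N)^2:q\mid h_i(n-n')\}\\
&\le qN\Big(\frac{|h_i|N}q+1\Big)\le(|h_i|+1)N^2.
\end{align*}
It follows that $\mathbb E|Z_N|^2\le(|h_i|+1)2^{1-\sqrt{\log_2N}}$. For every $\rho>1$, this bound is summable along $N=\lfloor\rho^t\rfloor$, $t\ge1$, so that $Z_N\to0$ almost surely along this sequence. Since $Z_N$ is an average of terms of modulus at most $1$, we get $\limsup_N|Z_N|\le\rho-1$ almost surely. Letting $\rho$ tend to $1$ gives \eqref{weyl}.

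Let now $p=2^{k^2}$. The number $p2^{-j^2}$ is an integer if $j\le k$ and is at most $2^{1-2j}$ if $j>k$. By \eqref{HS},
\[\|T^p-I\|\le2\pi\sum_{j>k}2^{1-2j}+2\pi\Big(\sum_{j>k}2^{j+1}j^2\,4^{1-2j}\Big)^{1/2}\xrightarrow[k\to\infty]{}0.\]
For infinitely many $p$, the set $T^p(B(0,1))$ is thus contained in $B(0,2)$, and $T$ is not mixing. Together with Proposition~\ref{FHC}, this proves (1).

Finally, if $\mu\notin\lambda(\Omega)$, then $T-\mu$ is a compact perturbation of the invertible operator $D-\mu$, and its range contains $E(\Omega)$. It is therefore invertible. The set $\lambda(\Omega)$ is Lebesgue-null since, for every $k$, it is covered by $2^k$ arcs of length $2\pi2^{-k^2}$. Hence, for almost every $\xi$, the spectrum of $\xi T$ contains no root of unity. This proves (2).
\end{proof}

\section{A Fr\'echet space without HFHC operators}\label{Sec2}

Our obstruction is combinatorial. Suppose that, on very long intervals, a sequence is close to a known space of small dimension. We will show that its signs can then be guessed on a part of each interval, and that the sets $A_i$ can be chosen to defeat it.

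We need two classical facts on the Vapnik--Chervonenkis dimension (see \cite[Chapter 10]{Mat}). Let $\mathcal L$ be a vector space of real sequences of dimension at most $d$. Any $d+1$ integers carry a relation $\sum a_nf(n)=0$, valid for all $f\in\mathcal L$, in which some $a_n$ is positive. No $f\in\mathcal L$ is then positive exactly at those of these integers where $a_n>0$. The family of sets $\{f\le0\}$, $f\in\mathcal L$, thus has Vapnik--Chervonenkis dimension at most $d$, and the Sauer--Shelah lemma gives:
\begin{enumerate}
\item[(VC1)] the sets $\{f\le0\}$, $f\in\mathcal L$, have at most $(q+1)^d$ different traces on a set with $q$ elements.
\end{enumerate}
The sets $\{g\le0<f\}$ then have at most $(q+1)^{2d}$ traces, so that their Vapnik--Chervonenkis dimension is bounded in terms of $d$. The $\varepsilon$-net theorem of Haussler and Welzl~\cite{HW} therefore gives:
\begin{enumerate}
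\item[(VC2)] for every $\varepsilon>0$, there is an integer $p(d,\varepsilon)$, independent of $\mathcal L$, such that every non-empty finite set $W\subset\N$ has a subset with at most $p(d,\varepsilon)$ elements which meets each set $W\cap\{g\le0<f\}$, $f,g\in\mathcal L$, of cardinality at least $\varepsilon\,\#W$.
\end{enumerate}

\begin{prop}\label{guess}
There exists an increasing sequence of integers $(N_k)_{k\ge2}$ with the following property. Let $(\mathcal L_k)_{k\ge2}$ be vector spaces of real sequences with $\dim\mathcal L_k\le2k$. Then there exist sets $(A_C)_{C\ge2}$ of positive lower density such that, for every real sequence $F$ satisfying
\[\inf_{f\in\mathcal L_k}\ \max_{n\le N_k}|F(n)-f(n)|\xrightarrow[k\to\infty]{}0\quad\text{and}\quad\ld(\{F<-1\})>0,\]
we have $\ld(A_C\cap\{F>1\})=0$ for some integer $C\ge2$.
\end{prop}

\begin{proof}
Let $p_k=p(2k,1/k)$ and choose $J_k\ge1$ such that
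\begin{equation}\label{Jk}
(p_kJ_k+1)^{2k}(1-2^{-p_k})^{J_k}<1.
\end{equation}
We let $t_2=0$, $t_{k+1}=t_k+kJ_k$ and $N_k=k^{t_{k+1}}$.

Let the spaces $\mathcal L_k$ be given and fix an integer $C\ge2$. We say that a set is \emph{large at scale $t$} if it has at least $C^t$ elements in $[C^t,C^{t+1})$. The set $A_C$ will be large at every scale, so that $\ld(A_C)\ge C^{-2}$. We begin by putting in $A_C$ all the integers smaller than $C^{t_C}$.

Let $k\ge C$. We split $[C^{t_k},C^{t_{k+1}})\subset[0,N_k]$ into intervals of integers $W_1,\dots,W_{J_k}$ of the form $[C^t,C^{t+k})$. We denote by $S_j\subset W_j$ the set given by (VC2) for $\mathcal L_k$ and $\varepsilon=1/k$. We call $f\in\mathcal L_k$ \emph{admissible} if $\{f\le0\}$ is large at every scale $t\in[t_k,t_{k+1})$. Note that $0$ is admissible. By (VC1), the sets $\{f\le0\}$ with $f$ admissible have at most $(p_kJ_k+1)^{2k}$ traces on $S_1\cup\dots\cup S_{J_k}$.

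We remove these traces in $J_k$ steps. At step $j$, a proportion at least $2^{-p_k}$ of the remaining traces have the same intersection with $S_j$. We remove them and choose an admissible $g_j$ such that $\{g_j\le0\}$ has this intersection with $S_j$. If no trace remains, we take $g_j=0$. By \eqref{Jk}, all the traces have been removed after $J_k$ steps. We then let
\[A_C\cap W_j=\{g_j\le0\}\cap W_j\qquad(1\le j\le J_k).\]
This defines a set $A_C$ which is large at every scale. Moreover, for every admissible $f$, there is $j$ such that $\{g_j\le0<f\}$ does not meet $S_j$, and thus
\begin{equation}\label{few}
\#(A_C\cap\{f>0\}\cap W_j)<\#W_j/k.
\end{equation}

Let now $F$ be as in the statement and choose $C$ such that $\ld(\{F<-1\})>2/C$. Then $\{F<-1\}$ is large at all but finitely many scales. For $k$ large, there is $f\in\mathcal L_k$ such that $|F-f|<1$ on $[0,N_k]$. On this interval, we have $\{F<-1\}\subset\{f\le0\}$ and $\{F>1\}\subset\{f>0\}$. In particular, $f$ is admissible if $k$ is large enough. If $W_j=[C^t,C^{t+k})$ satisfies \eqref{few}, we obtain
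\[\frac{\#\big(A_C\cap\{F>1\}\cap[0,C^{t+k})\big)}{C^{t+k}}\le\frac1{C^k}+\frac1k.\]
Since $k$ is arbitrarily large, $\ld(A_C\cap\{F>1\})=0$.
\end{proof}

It remains to find a space on which this proposition applies to every operator. We use a K\"othe space with a very lacunary matrix, in the spirit of the unstable K\"othe spaces of Dragilev, Kondakov and Zahariuta.

Let $(N_k)$ be given by Proposition~\ref{guess} and let $N_0=N_1=1$. We define numbers $b_m$ and $\rho_{r,m}$, for $m\ge0$ and $r\ge1$, by $b_0=2$,
\[\rho_{r,m}=b_m\ \text{ if }r>m,\qquad\rho_{r,m}=\rho_{r+1,m}^{4N_m}\ \text{ if }r\le m,\qquad b_{m+1}=2\rho_{1,m}.\]
The numbers $\rho_{r,m}$ are non-increasing in $r$ and, for all $r,s\ge1$, we have
\begin{equation}\label{rho}
\rho_{s,m}\ge2^{m+1}\qquad\text{and}\qquad\rho_{r,i}\le\rho_{s,m}\ \text{ if }i<m.
\end{equation}
We consider
\[X_\rho=\Big\{x\in\mathbb C^\N:\ |x|_r:=\sum_{m\ge0}\frac{|x_m|}{\rho_{r,m}}<\infty\text{ for every }r\ge1\Big\}.\]
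With the increasing norms $|\cdot|_r$, this is a Fr\'echet space of which $(e_m)$ is an absolute basis. It is nuclear by the Grothendieck--Pietsch criterion, since $\sum_m\rho_{r+1,m}/\rho_{r,m}<\infty$ for every $r$. We write $P_kx=\sum_{m<k}x_me_m$.

\begin{lemma}\label{tail}
For every continuous operator $T$ on $X_\rho$ and every $x\in X_\rho$,
\[\max_{n\le N_k}\big|\big(T^n(x-P_kx)\big)_0\big|\xrightarrow[k\to\infty]{}0.\]
\end{lemma}

\begin{proof}
By continuity, there are $s,s'\ge1$ and $C>0$ such that $|Ty|_1\le C|y|_s$ and $|Ty|_{s+1}\le C|y|_{s'}$ for every $y$. The coefficients $t_{i,m}=(Te_m)_i$ thus satisfy
\begin{equation}\label{coef}
|t_{i,m}|\le C\frac{\rho_{1,i}}{\rho_{s,m}}\qquad\text{and}\qquad|t_{i,m}|\le C\rho_{s+1,i}.
\end{equation}
Let $k\ge s$ be so large that $C(M+1)\le2^{M+1}$ for every $M\ge k$. There is nothing to prove for $n=0$. For $1\le n\le N_k$, we have
\[\big|\big(T^n(x-P_kx)\big)_0\big|\le\sum|x_{m_0}|\prod_{p=0}^{n-1}|t_{m_{p+1},m_p}|,\]
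where the sum runs over all paths $(m_0,\dots,m_n)$ with $m_0\ge k$ and $m_n=0$.

Fix $M\ge k$ and let $R=\rho_{s+1,M}$. There are at most $(M+1)^n$ paths with $\max_pm_p=M$. For such a path, \eqref{rho} and \eqref{coef} show that $|x_{m_0}|\le R|x|_{s+1}$ and that each factor of the product is at most $CR$. Moreover, there is $p$ such that $m_p=M>m_{p+1}$. By the first inequality in \eqref{coef}, the corresponding factor is at most $CR/\rho_{s,M}=CR\cdot R^{-4N_M}$. The contribution of these paths is therefore at most
\[|x|_{s+1}\,R\,\big(C(M+1)R\big)^nR^{-4N_M}\le|x|_{s+1}R^{2n+1-4N_M}\le\frac{|x|_{s+1}}{R}\le\frac{|x|_{s+1}}{2^{M+1}}.\]
Summing over $M\ge k$, we get the bound $2^{-k}|x|_{s+1}$.
\end{proof}

The answer to Question 9.27 of \cite{BGMM} follows.

\begin{theorem}\label{Frechet}
The nuclear Fr\'echet space $X_\rho$ supports a chaotic and frequently hypercyclic operator, but it supports no HFHC operator.
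\end{theorem}

\begin{proof}
By \eqref{rho}, we have $|x|_r\le\|x\|_2$ for every $r$, so that $\ell_2(\N)$ is continuously and densely included in $X_\rho$. We choose $\kappa$ increasing so fast that $4\pi j2^{-\kappa_j}\le1/\rho_{1,n}$ whenever $n<2^j$. By \eqref{powers}, we then have
\[|T_\kappa e_n|_r\le\frac1{\rho_{r,n}}+\frac1{\rho_{1,n}}\le2|e_n|_r\]
for all $n$ and $r$. Hence $T_\kappa$ extends to a continuous operator on $X_\rho$. This extension is chaotic and frequently hypercyclic by Proposition~\ref{FHC}.

Let now $T$ be any continuous operator on $X_\rho$. The space
\[\mathcal L_k=\big\{\big(\operatorname{Re}(T^nP_kx)_0\big)_{n\ge0}:x\in X_\rho\big\}\]
has real dimension at most $2k$. Let $(A_C)_{C\ge2}$ be the sets given by Proposition~\ref{guess} for these spaces, and let
\[U=\{y\in X_\rho:\operatorname{Re}y_0>1\}\quad\text{and}\quad V=\{y\in X_\rho:\operatorname{Re}y_0<-1\}.\]
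If $T$ were HFHC, there would be a vector $x$ such that $\ld(N(x,V))>0$ and such that $\ld(A_C\cap N(x,U))>0$ for every $C\ge2$. In view of Lemma~\ref{tail}, the sequence $F(n)=\operatorname{Re}(T^nx)_0$ would then contradict Proposition~\ref{guess}.
\end{proof}

\section{The case of Banach spaces}\label{Sec3}

In this section, $X$ is a complex separable infinite-dimensional Banach space. Such a space leaves room for nuclear weighted shifts whose weights decay only polynomially. Nuclear shifts were used by Ansari~\cite{Ansari} and Bernal-Gonz\'alez~\cite{Bernal}, after Salas~\cite{Salas}, to get hypercyclic operators on every such space. They were also used in \cite{DFGP} to get frequently hypercyclic operators from an unconditional decomposition. We will attach a shift to each eigenvector in order to switch this eigenvector on and off at geometrically spaced times.

\begin{definition}
Let $T$ be an operator on $X$. An eigenvector $u$ of $T$ with eigenvalue $\lambda\in\T$ is \emph{regular} if there exist $C\ge1$ and vectors $y_0=u,y_1,y_2,\dots$ such that
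\[(T-\lambda)y_l=\lambda y_{l-1}\quad\text{and}\quad\|y_l\|\le C^l(l!)^2\qquad\text{for every }l\ge1.\]
\end{definition}

We fix once and for all a number $R\ge33$ such that
\begin{equation}\label{R}
\sum_{k\ge1}R^{-k/4}\log_2(7R^k)\le\frac1{12},
\end{equation}
and we let $I(M)=[M,\frac{33}{32}M]\cap\N$ for every real number $M\ge1$.

\begin{lemma}\label{switch}
Let $(M_j)_{j\ge1}$ satisfy $M_1\ge1$ and $M_{j+1}\ge RM_j$. Let $u$ be a regular eigenvector with eigenvalue $\lambda$ and let $\varepsilon>0$. There exists $j_0$ with the following property. For all scalars $(c_j)$ with $|c_j|\le1$ and $c_j=0$ for $j<j_0$, there is $x\in X$ with $\|x\|\le\varepsilon$ such that the numbers
\[\sup_{n\in I(M_j)}\|T^nx-c_j\lambda^nu\|\qquad(j\ge1)\]
are at most $\varepsilon$ and tend to $0$.
\end{lemma}

\begin{proof}
For a polynomial $P$, we let $\Delta P(z)=P(z+1)-P(z)$ and $y(P)=\sum_l\Delta^lP(0)y_l$. We have $Ty(P)=\lambda y(P(\cdot+1))$, and thus
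\[T^ny(P)=\lambda^n\sum_l\Delta^lP(n)y_l.\]
Suppose that $\deg P\le d$ with $d\ge1$, that $r\ge2Cd^3$, and that $|P|\le\eta$ on the closed disc $D(n,2r)$. For $l\le d$, Cauchy's inequalities give $|\Delta^lP(n)|\le\sup_{[n,n+l]}|P^{(l)}|\le l!\,\eta r^{-l}$. Therefore
\begin{equation}\label{cauchy}
\|T^ny(P)\|\le\eta\Big(\|u\|+\sum_{1\le l\le d}(Cd^3/r)^l\Big)\le\eta(\|u\|+1).
\end{equation}

We will use the polynomials
\[Q_m(z)=\sum_{k=m+1}^{2m+1}\binom{2m+1}{k}z^k(1-z)^{2m+1-k}\qquad(m\ge1).\]
They satisfy $1-Q_m(z)=Q_m(1-z)$. Since the binomial coefficients above add up to $4^m$, we have $|Q_m|\le2^{-m}$ on $D(0,\frac1{16})$ and $|1-Q_m|\le2^{-m}$ on $D(1,\frac1{16})$. We also have $|1-Q_m(z)|\le(2+2|z|)^{3m}$ for every $z$.

Let $m_j=\lceil M_j^{1/4}\rceil\le2M_j^{1/4}$ and $q_j(z)=Q_{m_j}(z/M_j)$. We define $P_0=0$ and
\[P_j=P_{j-1}+(c_j-P_{j-1})q_j,\qquad\text{so that}\qquad P_j-c_j=(P_{j-1}-c_j)(1-q_j).\]
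Then $P_j=0$ for $j<j_0$, and $\deg P_j\le\sum_{i\le j}3m_i\le12M_j^{1/4}$. For $i<j$ and $|z|\le2M_j$, we have
\[\frac{1+|P_i(z)|}{1+|P_{i-1}(z)|}\le2+|1-q_i(z)|\le\Big(\frac{7M_j}{M_i}\Big)^{3m_i}.\]
The function $t^{-1/4}\log_2(7t)$ decreases on $[R,\infty)$ and $M_j/M_i\ge R^{j-i}$. It thus follows from \eqref{R} that, for $|z|\le2M_j$,
\[\log_2(1+|P_{j-1}(z)|)\le6M_j^{1/4}\sum_{i<j}\Big(\frac{M_j}{M_i}\Big)^{-1/4}\log_2\frac{7M_j}{M_i}\le\frac{m_j}2.\]
Consequently,
\[|P_j-P_{j-1}|\le2^{-m_j/2}\ \text{ on }D(0,\tfrac{M_j}{16}),\qquad|P_j-c_j|\le2^{-m_j/2}\ \text{ on }D(M_j,\tfrac{M_j}{16}).\]

Let $\eta_j=2^{-m_j/2}(\|u\|+1)$. We choose $j_0$ such that $\sum_{j\ge j_0}\eta_j\le\varepsilon$ and such that $M_j/64\ge2C(12M_j^{1/4})^3$ for every $j\ge j_0$. This choice does not depend on $(c_j)$. By \eqref{cauchy} with $r=M_j/64$, we have for $j\ge j_0$
\begin{align*}
\|T^ny(P_j-P_{j-1})\|&\le\eta_j\quad\text{if }0\le n\le M_j/32,\\
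\|T^ny(P_j-c_j)\|&\le\eta_j\quad\text{if }n\in I(M_j).
\end{align*}
The vector $x=\sum_{j\ge j_0}y(P_j-P_{j-1})$ thus satisfies $\|x\|\le\varepsilon$. If $n\in I(M_j)$, then $n\le M_k/32$ for every $k>j$, and the vector
\[T^nx-c_j\lambda^nu=T^ny(P_j-c_j)+\sum_{k>j}T^ny(P_k-P_{k-1})\]
has norm at most $\sum_{k\ge\max(j,j_0)}\eta_k$.
\end{proof}

The intervals $I(M_j)$ have to be shared between the sets $A_i$. We say that $S\subset[0,\infty)$ has bounded gaps if, for some $L$, it meets $[t,t+L]$ for every $t\ge0$.

\begin{lemma}\label{share}
Let $(S_i)_{i\ge1}$ be sets with bounded gaps and let $a>0$. There exist pairwise disjoint sets $S_i'\subset S_i$ with bounded gaps such that any two distinct points of $\bigcup_iS'_i$ are at distance at least $a$.
\end{lemma}

\begin{proof}
After passing to subsets, we may assume that $S_i$ is an increasing sequence whose consecutive differences lie in $[g_i,2g_i]$, where $g_1\ge2a$ and $g_{i+1}\ge6g_i$.

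Fix $k$. For $i=k,k-1,\dots,1$, let $S_{i,k}$ be the set of points of $S_i$ at distance at least $g_i/2$ from $B_{i+1}:=\bigcup_{i<i'\le k}S_{i',k}$. These sets are pairwise disjoint and, by downward induction, $B_i$ is $g_i/2$-separated. Two consecutive points of $S_i$ cannot both be missing from $S_{i,k}$. Indeed, we would otherwise find two distinct points of $B_{i+1}$ at distance less than $3g_i\le g_{i+1}/2$.

By a diagonal argument, there is a subsequence of integers $k$ along which, for every $i$, the indicator function of $S_{i,k}$ converges pointwise. The limit sets $S_i'$ have the required properties.
\end{proof}

\begin{theorem}\label{criterion}
If the regular eigenvectors of $T$ span a dense subspace of $X$, then $T$ is HFHC.
\end{theorem}

\begin{proof}
Let $(A_i)_{i\ge1}$ be sets of lower density $\delta_i>0$ and let $(U_i)_{i\ge1}$ be non-empty open sets. We consider
\[\mathcal M_i=\{M\ge1:\#(A_i\cap I(M))\ge\delta_iM/100\}.\]
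The set $\log_2\mathcal M_i$ has bounded gaps. Indeed, let $t$ be an integer with $(33/32)^t\ge6/\delta_i$ and let $M'=(33/32)^tM$. If $[M,M']$ does not meet $\mathcal M_i$, then
\[\#(A_i\cap[0,M'])\le2M+\frac{\delta_i}{100}\cdot32M'\le\frac23\delta_iM',\]
which is impossible for $M$ large. By Lemma~\ref{share}, there are a sequence $(M_j)_{j\ge1}$ with $M_{j+1}\ge RM_j$ and a partition $(J_i)$ of the indices into infinite sets such that, for every $i$, the sequence $(M_j)_{j\in J_i}$ lies in $\mathcal M_i$ and has bounded consecutive ratios.

For every $i$, we choose a ball $B(v_i,2\varepsilon_i)\subset U_i$ whose centre $v_i=\sum_{k\le r_i}u_{i,k}$ is a finite sum of regular eigenvectors, with eigenvalues $\lambda_{i,k}$. We cut $\T^{r_i}$ into a finite number $p_i$ of pieces of small diameter and apply the pigeonhole principle to the points $(\lambda_{i,k}^n)_k$. For each $j\in J_i$, this gives a set $B_j\subset A_i\cap I(M_j)$ and an integer $n_j\in B_j$ such that
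\[\#B_j\ge\frac{\delta_iM_j}{100p_i}\qquad\text{and}\qquad\Big\|\sum_k\lambda_{i,k}^{n-n_j}u_{i,k}-v_i\Big\|<\varepsilon_i\quad\text{for every }n\in B_j.\]

We apply Lemma~\ref{switch} to $u_{i,k}$ with $\varepsilon=2^{-i}/r_i$. We take $c_j=\lambda_{i,k}^{-n_j}$ if $j\in J_i$ and $j\ge j_0$, and $c_j=0$ otherwise. Let $x_{i,k}$ be the resulting vector and let $x=\sum_{i,k}x_{i,k}$. By dominated convergence, the sum over all $(i,k)$ of the errors on $I(M_j)$ tends to $0$ as $j\to\infty$. For every $i$, we thus have $B_j\subset A_i\cap N(x,U_i)$ for all large $j\in J_i$. Since $(M_j)_{j\in J_i}$ has bounded consecutive ratios, we conclude that $\ld(A_i\cap N(x,U_i))>0$.
\end{proof}

A chaotic operator need not be frequently hypercyclic~\cite{Menet}, so that its eigenvectors need not be regular. We finally show that a small perturbation is enough to remedy this.

\begin{theorem}\label{Banach}
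Let $T$ be a hypercyclic operator on $X$ whose unimodular eigenvectors span a dense subspace, and let $\varepsilon>0$. There exists a nuclear operator $K$, of nuclear norm less than $\varepsilon$, such that $T+K$ is HFHC. If $T$ is chaotic, then $T+K$ can also be taken chaotic.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of roots of unity if $T$ is chaotic, and let $\Lambda=\T$ otherwise. Since $T$ is hypercyclic, each operator $T-\lambda$ has dense range. Applying $\prod_{\lambda\in\Gamma}(T-\lambda)$, we see that the eigenvectors with eigenvalues in $\Lambda\setminus\Gamma$ span a dense subspace for every finite set $\Gamma$.

We say that $\lambda$ is of the \emph{first kind} if $T-\lambda$ is bounded below on a closed subspace of finite codimension. In this case, $T-\lambda$ is upper semi-Fredholm. It is thus onto, and all its compact perturbations have closed range.

Otherwise, $\lambda$ is of the \emph{second kind}. Let then $G$ be a finite-dimensional subspace, $Z$ a closed subspace of finite codimension, $Y$ a dense subspace and $\delta>0$. There exist $e\in Y\cap Z$ and $e^*\in X^*$ such that
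\begin{equation}\label{marker}
\|e\|=e^*(e)=1,\qquad\|e^*\|\le3,\qquad e^*|_G=0,\qquad\|(T-\lambda)e\|\le\delta.
\end{equation}
Indeed, after intersecting $Z$ with the kernels of finitely many functionals, we have $\|g\|\le2\|g+z\|$, and thus $\|z\|\le3\|g+z\|$, for all $g\in G$ and $z\in Z$. Since $Y\cap Z$ is dense in $Z$, we can find $e$, and $e^*$ is given by the Hahn--Banach theorem.

\smallskip
\emph{The scheme.} Let $(x_k)$ be a dense sequence in $X$ and let $F_0=\{0\}$. At step $k\ge1$, we call an element of $\Lambda$ \emph{new} if it is not an eigenvalue of $T|_{F_{k-1}}$. We will choose
\begin{itemize}
\item an operator $K_k$ of rank at most one, which vanishes on $F_{k-1}$ and takes its values in $F_{k-1}$;
\item a space $F_k$, obtained by adding to $F_{k-1}$ finitely many eigenvectors of $T$ with new eigenvalues, such that $\operatorname{dist}(x_k,F_k)<1/k$.
\end{itemize}
Let $T_k=T+K_1+\dots+K_k$. This operator leaves $F_k$ invariant, coincides with $T_{k-1}$ on $F_{k-1}$, and induces the same operator as $T$ on $F_k/F_{k-1}$. Since the added eigenvalues are new, it follows by induction that $T_k|_{F_k}$ is diagonalizable, with the same eigenvalues as $T|_{F_k}$. We select unit eigenvectors of $T_k$ in $F_k$, with new eigenvalues, which form a basis of $F_k$ modulo $F_{k-1}$. If $u$ is the $p$-th vector selected during the construction, we let $\theta_u=2^{-p}\min(1,\varepsilon)/60$.

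Let $u$ be selected at step $k$ and let $\lambda$ be its eigenvalue. Suppose first that $\lambda$ is of the first kind. Then $T_k-\lambda$ is onto, because $T-\lambda$ is onto and $T_k-T$ takes its values in $F_{k-1}=(T_k-\lambda)F_{k-1}$. We choose $z_u$ such that $(T_k-\lambda)z_u=u$.

Suppose now that $\lambda$ is of the second kind. We let $y^u_{0,0}=u$, $y^u_{0,r}=0$ for $r\ge1$ and $y^u_{l,-1}=0$ for $l\ge1$. For all $l\ge1$ and $r\ge0$, we create the task $(u,l,r)$ of defining a vector $y^u_{l,r}$. This task becomes available once $y^u_{l-1,2r}$, $y^u_{l-1,2r+1}$ and $y^u_{l,r-1}$ are defined. We fix in advance an enumeration of the triples $(p,l,r)$, and at each step we perform the first available task not yet performed. By induction on $(l,r)$ in the lexicographic order, every task is eventually performed. If no task is available at step $k$, we let $K_k=0$.

\smallskip
\emph{Performing the task $(u,l,r)$ at step $k$.} Let $\lambda$ be the eigenvalue of $u$, let $\theta=\theta_u$ and let $a_l=\theta^{-l}(l!)^2$. We take $e$ and $e^*$ as in \eqref{marker} for the following data: $\delta=\theta l^{-2}2^{-r}$, $Z=\bigcap_{i<k}\ker K_i$, $Y$ is the span of the eigenvectors of $T$ with new eigenvalues, and $G$ is spanned by $F_{k-1}$ and the vectors $z_v$ already chosen. We choose $F_k$ containing $e$ and let
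\[y^u_{l,r}=a_l2^{-r}e,\qquad K_kx=\frac{e^*(x)}{a_l2^{-r}}\Big(\lambda\big(y^u_{l-1,2r}+y^u_{l-1,2r+1}\big)-(T-\lambda)y^u_{l,r-1}\Big).\]
The vector in the large parentheses belongs to $F_{k-1}$. Since $a_{l-1}=\theta l^{-2}a_l$, its norm is at most $(\frac32+4)\theta l^{-2}a_l4^{-r}$. Hence
\[\|K_k\|\le17\,\theta_u\,l^{-2}2^{-r}.\]

\smallskip
\emph{Conclusion.} We have $\sum_k\|K_k\|\le56\sum_u\theta_u<\varepsilon$. Let $K=\sum_kK_k$ and $S=T+K$. Since $S=T_k$ on $F_k$, the selected vectors are eigenvectors of $S$ with eigenvalues in $\Lambda$, and they span the dense subspace $\bigcup_kF_k$. Let us show that each selected vector $u$, with eigenvalue $\lambda$, is regular for $S$.

If $\lambda$ is of the first kind, the range of $S-\lambda$ is closed. It contains every selected vector whose eigenvalue is different from $\lambda$. It also contains every selected vector $v$ with eigenvalue $\lambda$, because the operators $K_i$ defined after $z_v$ vanish at $z_v$. Thus $S-\lambda$ is onto. The open mapping theorem then provides vectors $y_l$ with $y_0=u$, $(S-\lambda)y_l=\lambda y_{l-1}$ and $\|y_l\|\le C^l$.

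If $\lambda$ is of the second kind and $l\ge1$, then all the operators $K_i$ vanish at $y^u_{l,r}$, except the one defined at the same step. Therefore
\[(S-\lambda)y^u_{l,r}=(T-\lambda)y^u_{l,r}-(T-\lambda)y^u_{l,r-1}+\lambda\big(y^u_{l-1,2r}+y^u_{l-1,2r+1}\big).\]
Let $y_l=\sum_{r\ge0}y^u_{l,r}$. Then $y_0=u$ and $\|y_l\|\le2\theta_u^{-l}(l!)^2$, and summing the above identity over $r$ gives $(S-\lambda)y_l=\lambda y_{l-1}$.

By Theorem~\ref{criterion}, $S$ is HFHC. If $\Lambda$ is the set of roots of unity, every vector of $\bigcup_kF_k$ is periodic for $S$, so that $S$ is chaotic.
\end{proof}

Combining this result with the extension theorem of \cite{BGMM} recalled in the introduction, we obtain the following.

\begin{cor}
Let $X$ be a complex Banach space supporting a chaotic operator or, more generally, a hypercyclic operator whose unimodular eigenvectors span a dense subspace. Then $X$ supports an HFHC operator, and every $d$-frequently hypercyclic tuple $(T_1,\dots,T_N)$ on $X$ extends to a $d$-frequently hypercyclic tuple $(T_1,\dots,T_{N+1})$.
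\end{cor}

\begin{thebibliography}{99}

\bibitem{Ansari} S. I. Ansari, \emph{Existence of hypercyclic operators on topological vector spaces}, J. Funct. Anal. \textbf{148} (1997), 384--390.

\bibitem{BaG} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. \textbf{211} (2007), 766--793.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{Bernal} L. Bernal-Gonz\'alez, \emph{On hypercyclic operators on Banach spaces}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1003--1010.

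\bibitem{DFGP} M. de la Rosa, L. Frerick, S. Grivaux and A. Peris, \emph{Frequent hypercyclicity, chaos, and unconditional Schauder decompositions}, Israel J. Math. \textbf{190} (2012), 389--399.

\bibitem{EG} T. Eisner and S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. \textbf{261} (2011), 2013--2052.

\bibitem{Griv} S. Grivaux, \emph{A new class of frequently hypercyclic operators}, Indiana Univ. Math. J. \textbf{60} (2011), 1177--1201.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Universitext, Springer, 2011.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on discrete geometry}, Graduate Texts in Mathematics 212, Springer, 2002.

\bibitem{Menet} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4977--4994.

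\bibitem{Salas} H. N. Salas, \emph{Hypercyclic weighted shifts}, Trans. Amer. Math. Soc. \textbf{347} (1995), 993--1004.

\bibitem{Shkarin} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 123--134.

\end{thebibliography}

\end{document}
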